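# On the exact pole-free region for the Ablowitz–Segur solutions of the second Painlevé equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest part of the sector $|\arg s|\le 2\pi/3$ in which all Ablowitz–Segur solutions of Painlevé II with amplitude below a given bound are free of poles. The region and the poles on its boundary are described by one univalent function, whose integral representation gives explicit estimates with optimal constants.

## 1 Introduction and result

The poles of a Painlevé transcendent move with its initial data. Isomonodromic methods locate the distant ones [6], but say little about a bounded part of the plane. Global statements, such as Dubrovin's conjecture for Painlevé I (proved in [5]), have required separate arguments.

We consider the Ablowitz–Segur family [1], that is, the solutions $u(s;\kappa)$ of

$$u''=su+2u^3,\qquad u(s;\kappa)\simeq\kappa\,\mathrm{Ai}(s)\quad(s\to+\infty),\qquad \kappa\in\mathbb C. \tag{1.1}$$

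The value $\kappa=1$ gives the Hastings–McLeod solution. Powers and logarithms are principal, and we write $z=s^{3/2}$ throughout. Bertola obtained the following from an operator-norm estimate.

**Theorem 1.1** ([2]). *The solution $u(s;\kappa)$ has no poles where $\Re s^{3/2}>\frac32\ln|\kappa|$.*

Huang, Xu and Zhang [7] later proved that for $\kappa=1$ both sectors $|\arg(\pm s)|\le\pi/3$ are pole-free. These are the results quoted in the recent paper [15], and we know of no larger global region for general $\kappa$. At large distance more is known: Costin and Costin [4] located asymptotically the first array of singularities of decaying solutions of generic nonlinear systems, including its logarithmic drift.

To ask for the best possible form of Thm. 1.1 is to ask for the function

$$R(s):=\inf\{|\kappa| : s\text{ is a pole of }u(\cdot\,;\kappa)\}.$$

Indeed, $\{R>r\}$ is the largest set on which all solutions with $|\kappa|\le r$ are pole-free, and Thm. 1.1 says that $R\ge e^{\frac23\Re z}$. We find $R$ on the closure of

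$$S:=\{s\neq0:\ |\arg s|<2\pi/3\}.$$

**Theorem 1.2.** *There is a probability measure $\mu$ on $(0,\infty)$, with mean $35/24$, such that*

$$W(s):=\frac23 s^{3/2}+\frac12\ln(16\pi)+\frac12\int\ln\big(s^{3/2}+t\big)\,d\mu(t),\qquad s\in S, \tag{1.2}$$

*extends holomorphically to a neighbourhood of $\overline S$ and has the following properties.*

**(a)** *$R=e^{\Re W}$ on $\overline S$. Thus $u(\cdot\,;\kappa)$ is pole-free in*

$$\Omega_\kappa:=\{s\in\overline S:\ \Re W(s)>\ln|\kappa|\},$$

*and every $s\in\overline S$ is a pole for $\kappa=\pm e^{W(s)}$.*

**(b)** *$W$ is injective on $\overline S$, and $0<\arg W'(s)<\frac12\arg s$ for $0<\arg s<2\pi/3$. The image $W(S)$ contains the complement of the half-strip*

$$H:=\{\Re w\le W(0),\ |\Im w|<\pi/2\}.$$

**(c)** *Let $\kappa\ne0$. The poles of $u(\cdot\,;\kappa)$ in the larger region $\{s\in\overline S:\Re W>\ln(\frac45|\kappa|)\}$ are exactly the solutions of*

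$$W(s)=\ln\kappa+i\pi m,\qquad m\in\mathbb Z. \tag{1.3}$$

*There is one solution for each $m$, except for at most one value of $m$ which has none. No exception occurs if $|\kappa|>\kappa_*:=e^{W(0)}$.*

The measure $\mu$ is identified in (2.12). The following bounds do not involve it.

**Corollary 1.3.** *Put $d(z)=|z+\frac{3\sqrt3}{8}|$ if $\Re z\ge0$, and $d(z)=|\Im z|$ otherwise. On $\overline S$,*

$$\max\{16,\ 16\pi\, d(z)\}\ \le\ R(s)^2e^{-\frac43\Re z}\ \le\ 16\pi\Big(|z|+\frac{35}{24}\Big). \tag{1.4}$$

*In particular, in the sector $|\arg s|\le\pi/3$ there are no poles where*

$$\Re s^{3/2}+\frac34\ln\big|16\pi s^{3/2}+6\sqrt3\,\pi\big|>\frac32\ln|\kappa|. \tag{1.5}$$

**Remark 1.1.** The ratio of the two bounds in (1.4) tends to $1$ as $s\to\infty$, both in $|\arg s|\le\pi/3$ and along the curve $\Re W=\ln|\kappa|$. Hence neither $\frac34$ nor $16\pi$ can be increased in (1.5).

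Outside $\overline S$ we do not determine $R$ exactly, but Thm. 1.1 is strictly improved at every point off the negative axis.

**Proposition 1.4.** *For $|\arg s|<\pi$ one has $R(s)\ge4\sqrt\pi\,(\Re\sqrt s)^{3/2}e^{\frac23\Re z}$, and in closed subsectors*

$$R(s)=4\sqrt\pi\,|s|^{3/4}e^{\frac23\Re z}\big(1+O(|s|^{-3/2})\big),\qquad s\to\infty.$$

*For $2\pi/3\le|\arg s|<\pi$ one also has $R(s)\ge4^{3(1-|\arg s|/\pi)}e^{\frac23\Re z}$.*

## 2 Proof of Thm. 1.2

Let $A_s$ be the operator on $L^2(0,\infty)$ with kernel $\mathrm{Ai}(x+y+s)$. For real $s$, its square is the Airy kernel operator on $(s,\infty)$, translated to the origin. As in [2], we start from a determinant formula.

**Proposition 2.1** ([14]; see also [2, §2]). *For $\kappa\in\mathbb C$ and large real $s$,*

$$u(s;\kappa)^2=-\frac{d^2}{ds^2}\ln\det(\mathrm{Id}-\kappa^2A_s^2).$$

We shall see that $A_s$ is an entire trace-class function of $s$, so the identity holds throughout the plane. Hence $s$ is a pole if and only if one of $\pm1/\kappa$ is an eigenvalue of $A_s$. Therefore

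$$R(s)=1/\rho(s),$$

where $\rho(s)$ is the spectral radius of $A_s$.

We first bound products of two eigenvalues. We then construct one eigenvalue $e^{-W}$ and prove (1.2) for it. Formula (1.2) bounds this eigenvalue from below, which forces all the others to be smaller.

### Products of eigenvalues

List the eigenvalues $\lambda_0,\lambda_1,\dots$ of $A_s$ by decreasing modulus, with algebraic multiplicity, and pad the list with zeros if necessary. Put

$$T(s):=\operatorname{tr}A_s^2=\int_0^\infty x\,\mathrm{Ai}(x+s)^2dx=\tfrac13\big(2s^2\mathrm{Ai}^2-2s\,\mathrm{Ai}'^2-\mathrm{Ai}\,\mathrm{Ai}'\big)(s).$$

Then $T(0)=1/(6\sqrt3\,\pi)$. The expansion of the Airy function gives

$$T(s)=\frac{e^{-\frac43z}}{16\pi z}\Big(1-\frac{35}{24z}+O(z^{-2})\Big),\qquad|\arg s|\le\pi-\varepsilon. \tag{2.1}$$

The coefficient is most easily checked from $T''=\mathrm{Ai}^2$.

**Lemma 2.1.** *Let $\sqrt s=p+iq$ and $c>0$, and set*

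$$\delta=(c-p)^2\Big(\frac{c+2p}3+\frac{q^2}c\Big),\qquad M=e^{-\frac23\Re z+\delta},\qquad\beta=\frac{M^2}{128\pi c^6}.$$

*Then*

$$\rho\le\frac{M}{4\sqrt\pi\,c^{3/2}},\qquad\sum_{j<l}|\lambda_j\lambda_l|^2\le\beta^2, \tag{2.2}$$

$$|T|^2-3\beta^2\le\rho^4\le|T|\rho^2+\beta^2. \tag{2.3}$$

*Proof.* We pass to a contour representation, as in [2, 3]. Let $k=c+i\tau$ and $\theta(k)=k^3/3-sk$. Define $V:L^2(0,\infty)\to L^2(\mathbb R,d\tau)$ by the kernel $(2\pi)^{-1/2}e^{\theta(k)/2-ky}$. Completing the square gives

$$|e^{\theta(k)}|=Me^{-c(\tau-\tau_0)^2},\qquad\tau_0=pq/c.$$

So $V$ is Hilbert–Schmidt and entire in $s$. Airy's integral gives $A_s=V^TV$, where $V^T$ is the transpose. Thus $A_s$ is trace class, is entire in $s$, and has the same nonzero eigenvalues as $B=VV^T$. The kernel of $B$ is

$$\frac{e^{\theta(k)/2}\,e^{\theta(k')/2}}{2\pi(k+k')}.$$

Since $|k+k'|\ge2c$, its Hilbert–Schmidt norm satisfies

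$$\|B\|_2\le\frac1{4\pi c}\int|e^\theta|\,d\tau=\frac M{4\sqrt\pi\,c^{3/2}}.$$

This proves the first bound in (2.2).

With $k_0=c+i\tau_0$ we have

$$\frac1{k+k'}-\frac{2k_0}{(k+k_0)(k'+k_0)}=\frac{(k-k_0)(k'-k_0)}{(k+k')(k+k_0)(k'+k_0)}.$$

Hence there is a rank-one operator $B_1$ with

$$\|B-B_1\|_2\le\frac1{16\pi c^3}\int(\tau-\tau_0)^2|e^\theta|\,d\tau=\frac M{32\sqrt\pi\,c^{9/2}}.$$

Let $\sigma_0\ge\sigma_1\ge\dots$ be the singular values of $B$. Weyl's inequality [13], applied to $B\wedge B$, gives

$$\sum_{j<l}|\lambda_j\lambda_l|^2\le\sum_{j<l}\sigma_j^2\sigma_l^2\le\|B\|_2^2\,\|B-B_1\|_2^2\le\beta^2.$$

In particular $\rho^2\sum_{j\ge1}|\lambda_j|^2\le\beta^2$. The upper bound in (2.3) now follows from Lidskii's formula $T=\sum\lambda_j^2$. The lower bound follows from $T^2=\sum\lambda_j^4+2\sum_{j<l}\lambda_j^2\lambda_l^2$. ∎

Take $c=p$, so that $\delta=0$. For $|\arg s|\le\pi-\varepsilon$ we have $\beta/|T|=O(|z|^{-1})$, and (2.3) yields

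$$\rho(s)^2=|T(s)|\,\big(1+O(|z|^{-2})\big). \tag{2.4}$$

### An eigenfunction without nodes

Tracy and Widom [14] observed that $A_s$ commutes with $L=-\partial_x\,x\,\partial_x+x(x+s)$; see also [12]. We therefore consider

$$(x\psi')'=(x^2+sx-\chi)\psi. \tag{2.5}$$

Let $\psi$ be the solution regular at $0$ with $\psi(0)=1$. It is entire in $(x,s,\chi)$, and $\psi'(0)=-\chi$.

Multiplying a solution by $x^{1/2}$ turns (2.5) into $v''=(x+s-\chi/x-1/(4x^2))v$. By Liouville–Green theory [10, Ch. 6] there is a solution $Y$ of (2.5), entire in $(s,\chi)$, with

$$Y=x^{-3/4}e^{-\frac23x^{3/2}-sx^{1/2}}\big(1+O(x^{-1/2})\big),\qquad x\to\infty,\quad|\arg x|\le\pi/3. \tag{2.6}$$

This expansion is locally uniform in $(s,\chi)$ and may be differentiated.

The Wronskian $Q(s,\chi)=x(\psi Y'-\psi'Y)$ is entire and independent of $x$. Call $\chi$ a *level* if $Q(s,\chi)=0$, that is, if $Y=C\psi$ with $C\ne0$. At a level, differentiating (2.5) in $\chi$ gives

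$$x(\psi\,\partial_\chi\psi'-\psi'\partial_\chi\psi)=-\int_0^x\psi^2,\qquad x(Y\partial_\chi Y'-Y'\partial_\chi Y)=\int_x^\infty Y^2.$$

Consequently

$$\partial_\chi Q=C\,I,\qquad I:=\int_0^\infty\psi(x)^2dx. \tag{2.7}$$

Let $S_+=S\cap\{\Im s\ge0\}$ and $\alpha=\arg s$. Lemmas 2.2 and 2.4 adapt the method by which Loeffel and Martin [9] followed the complex zeros of anharmonic oscillator eigenfunctions.

**Lemma 2.2.** *Let $s\in S_+$, let $\chi$ be a level, and consider the ray $\arg x=\phi$, where $(\phi,\alpha)\ne(0,0)$.*

1. *If $0\le\phi\le\pi/6$, then $\psi$ has no zero on the ray, $\arg\psi$ strictly decreases along it, and $\Im(\chi e^{i\phi})>0$.*
2. *If $-\pi/3<\phi\le-\alpha/2$, then $\psi$ has no zero on the ray, $\arg\psi$ strictly increases along it, and $\Im(\chi e^{i\phi})<0$.*

*In particular $0<\arg\chi<\alpha/2$ if $\alpha>0$, and $\chi>0$ if $\alpha=0$.*

*Proof.* Put $f(r)=\psi(re^{i\phi})$ and $J(r)=\Im(r\bar ff')$. By (2.5), $J'=g|f|^2$, where

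$$g(r)=r^2\sin3\phi+r|s|\sin(\alpha+2\phi)-\Im(\chi e^{i\phi}).$$

Also $J(0)=J(\infty)=0$, by (2.6).

In case 1 the function $g$ is strictly increasing. It must therefore change sign exactly once, so $g(0)<0$ and $J<0$ on $(0,\infty)$. Thus $f\ne0$ and $r|f|^2(\arg f)'=J<0$. In case 2 the function $g$ is strictly decreasing, and all signs are reversed. ∎

Call a level *nodeless* if $\psi$ has no zero in $\Sigma=\{-\pi/3<\arg x\le\pi/6\}$. The integral $I$ has a complex integrand, and the next lemma, which controls its argument, is the main step of the proof.

**Lemma 2.3.** *If $0<\alpha<2\pi/3$ and $\chi$ is a nodeless level, then $I\ne0$ and $-\alpha/2<\arg I<0$.*

*Proof.* On the closed sector $\Delta=\{-\alpha/2\le\arg x\le0\}$ let $h$ be the holomorphic logarithm of $\psi$ with $h(0)=0$. By Lemma 2.2, $\Im h\ne0$ on both sides of $\Delta$, apart from the vertex. By (2.6), $\Re h\le-\mathrm{const}\,|x|^{3/2}$ for large $x\in\Delta$, with a positive constant.

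We construct a path in $\Delta$ with

$$h(x(t))=-t,\qquad t\ge0,\qquad x(0)=0.$$

Since $h'(0)=-\chi$, it starts as $x(t)\sim t/\chi$, which lies in the interior of $\Delta$ by Lemma 2.2. It cannot reach a side, where $h$ is not real, or return to the vertex, where $h=0$.

For bounded $t$ the path stays in a compact set, which contains finitely many critical points of $h$. At such a point $h$ is a constant plus a power of a local coordinate, so the path can be prolonged. It therefore exists for all $t>0$ and stays in the interior of $\Delta$. Moreover $x(t)\to\infty$ and $x(t)=O(t^{2/3})$.

The decay (2.6) allows us to move the integral $I$ onto this path. There $\psi^2=e^{-2t}$, and integration by parts gives

$$I=\int_0^\infty e^{-2t}\,dx(t)=2\int_0^\infty x(t)\,e^{-2t}\,dt.$$

So $I$ is an average of points in the interior of the convex sector $\Delta$, and it lies in that interior. ∎

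**Lemma 2.4.** *Each $s\in S_+$ has exactly one nodeless level $\chi(s)$. With $\chi(\bar s):=\overline{\chi(s)}$, this function is holomorphic in $S$.*

*Proof.* Let $Z=\{(s,\chi)\in S_+\times\mathbb C:Q=0\}$, and let $N\subset Z$ be its nodeless part.

Given a point of $Z$, fix $\phi_1\in(\alpha/2,\pi/3)$. At all nearby points of $Z$, Lemma 2.2 confines the zeros of $\psi$ in $\Sigma$ to $-\phi_1<\arg x<\pi/6$ and excludes zeros on the two bounding rays. The zeros also stay away from $0$, and by (2.6) from $\infty$. By the argument principle their number is locally constant. Hence $N$ is open and closed in $Z$.

On $N$ we have $I\neq0$, by Lemma 2.3 if $\alpha>0$, and because $\psi$ is real if $\alpha=0$. By (2.7), the projection $N\to S_+$ is a local homeomorphism with holomorphic local inverses.

This projection is also proper. Otherwise there are $(s_n,\chi_n)\in N$ with $s_n\to s\in S_+$ and $\chi_n\to\infty$. The functions $F_n(x)=\psi(x/\chi_n;s_n,\chi_n)$ satisfy

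$$(xF_n')'=\big(x^2/\chi_n^3+s_nx/\chi_n^2-1\big)F_n,\qquad F_n(0)=1.$$

They converge locally uniformly to the Bessel function $J_0(2\sqrt x)$, which has a positive zero. By Hurwitz's theorem, $\psi(\cdot\,;s_n,\chi_n)$ has a zero of argument $-\arg\chi_n+o(1)$. Since $0\le\arg\chi_n\le\frac12\arg s_n$, this zero lies in $\Sigma$ for large $n$, a contradiction.

Thus $N\to S_+$ is a finite covering. For $s>0$ the problem is self-adjoint, and by Sturm's theorem exactly one eigenfunction has no positive zero. By Lemma 2.2 it has no other zero in $\Sigma$. So the covering has one sheet, and Schwarz reflection completes the proof. ∎

From now on $\psi$ corresponds to the level $\chi(s)$. Airy's equation gives

$$L_x\mathrm{Ai}(x+y+s)=-xy\,\mathrm{Ai}(x+y+s)-\mathrm{Ai}'(x+y+s),$$

which is symmetric in $x$ and $y$. Integrating by parts, we find that $A_s\psi$ is an entire solution of (2.5). Hence

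$$A_s\psi=\Lambda(s)\psi,\qquad\Lambda(s)=\int_0^\infty\mathrm{Ai}(y+s)\psi(y)\,dy,$$

and $\Lambda$ is holomorphic in $S$.

Differentiate the eigenvalue equation in $s$, multiply by $\psi$ and integrate. Since $A_s$ has a symmetric kernel and $(\partial_sA_s)\psi=\Lambda\psi'$, we obtain

$$\Lambda' I=\Lambda\int_0^\infty\psi\psi'\,dx=-\tfrac12\Lambda.$$

For real $s$ this identity is in [14, 12].

For $s>0$ both $\psi$ and the kernel of $A_s$ are positive, so $\Lambda=\rho>0$ by the Perron–Frobenius theorem. The differential equation for $\Lambda$ then shows that it never vanishes in $S$. **Define** $W=-\ln\Lambda$, with the branch that is real for $s>0$. Then $W'=1/(2I)$, and Lemma 2.3 gives

$$0<\arg W'(s)<\tfrac12\arg s\qquad(0<\arg s<2\pi/3). \tag{2.8}$$

### The integral representation

The map $s\mapsto z$ takes $S$ onto $\mathbb C\setminus(-\infty,0]$. Let $w(z)=2W(s)$, so that $w'(z)=\frac43W'(s)/\sqrt s$. This derivative is positive for $z>0$. By (2.8), its imaginary part is negative for $\Im z>0$.

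These two properties characterize Stieltjes functions [11, Ch. 7]. So there are a constant $a\ge0$ and a positive measure $\mu$ on $[0,\infty)$ such that

$$w'(z)=a+\int\frac{d\mu(t)}{z+t},\qquad w(z)-w(1)=a(z-1)+\int\ln\frac{z+t}{1+t}\,d\mu(t). \tag{2.9}$$

On the other hand, (2.1) and (2.4) give

$$w(z)=\frac43z+\ln(16\pi z)+\frac{35}{24z}+O(z^{-2}),\qquad z\to+\infty. \tag{2.10}$$

We compare (2.9) with (2.10) order by order.

- Since $w'(z)\to a$, we have $a=4/3$.
- For $z>1$, the ratio $\ln\frac{z+t}{1+t}\big/\ln z$ lies in $[0,1]$ and tends to $1$. By Fatou's lemma $\mu$ is finite, and by dominated convergence its mass is $1$.
- It follows that $\int[\ln(1+t)-\ln(1+t/z)]\,d\mu$ has a finite limit. By monotone convergence $\int\ln(1+t)\,d\mu<\infty$, and the constant term of (2.10) gives (1.2).
- Since $z\ln(1+t/z)$ increases to $t$, the next term gives $\int t\,d\mu=35/24$.

Finally, $\mu$ has no atom at $0$, because $W(s)\to-\ln\rho(0)$ as $s\downarrow0$ and this limit is finite.

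Applying Jensen's inequality to (1.2), we get

$$|\Lambda(s)|^{-2}\le16\pi\Big(|z|+\frac{35}{24}\Big)e^{\frac43\Re z},\qquad s\in S. \tag{2.11}$$

### The other eigenvalues are smaller

In $\overline S$ we have $q^2\le3p^2$, and hence $|z|\le8p^3$. In Lemma 2.1 choose $c^3=p^3+1$, and put $\xi=p/c\in[0,1)$. Then $c^3=1/(1-\xi^3)$, and

$$\delta\le\frac{(1-\xi)(1+2\xi+9\xi^2)}{3(1+\xi+\xi^2)}=\frac13\Big(1+\frac{6\xi^2-9\xi^3}{1+\xi+\xi^2}\Big)<\frac7{15},$$

because $6\xi^2-9\xi^3\le32/81<2/5$. In particular $e^{2\delta}<e^{14/15}<2.6$.

Let $s\in S$. Remove one copy of $\Lambda$ from the list of eigenvalues, and let $\lambda$ be any remaining entry. By (2.2) and (2.11),

$$\frac{|\lambda|}{|\Lambda|}\le\frac\beta{|\Lambda|^2}\le\frac{p^3+\frac{35}{192}}{(p^3+1)^2}\,e^{2\delta}\le\frac{48}{157}\cdot2.6<\frac45.$$

Here we used $(v-b)/v^2\le1/(4b)$, with $v=p^3+1$ and $b=157/192$. Hence $\Lambda=\lambda_0$ is simple and $|\lambda_1|\le\frac45|\lambda_0|$.

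The moduli $|\lambda_j|$ are continuous in $s$. So this gap and the bound (2.11) persist on $\partial S$, including $s=0$. An isolated simple eigenvalue depends holomorphically on $s$, and therefore $W$ extends to a neighbourhood of $\overline S$. Since $R=1/\rho$, **part (a) is proved.**

With the same $c$, the first bound in (2.2) gives $\rho\le\frac14e^{-\frac23\Re z}$, because $e^{2\delta}<\pi$. Together with (2.11), this proves the bound $16$ and the upper bound in (1.4).

### Univalence and the poles on the boundary

By (2.8), on the convex set $\overline{S_+}$ the derivative $W'$ takes values in the closed cone $0\le\arg w\le\pi/3$. Its zeros are isolated. Hence for distinct $s_1,s_2\in\overline{S_+}$,

$$\Re\frac{W(s_2)-W(s_1)}{s_2-s_1}=\int_0^1\Re W'\big(s_1+t(s_2-s_1)\big)\,dt>0.$$

So $W$ is injective on $\overline{S_+}$.

Let $\omega=e^{2\pi i/3}$ and $\sigma\ge0$. The same cone condition shows that $\Re W(\omega\sigma)$ is decreasing in $\sigma$. Taking boundary values in (1.2) gives

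$$\mu\big((0,\sigma^{3/2})\big)=\frac2\pi\,\Im W(\omega\sigma). \tag{2.12}$$

This holds first away from the atoms of $\mu$, and then everywhere because the right side is continuous. That side is real-analytic and nonconstant, so it increases strictly from $0$ to $1$. Consequently $W(\partial S)\subset H$.

By (1.2) and (2.12), $\Im W>0$ at every point of $\overline S$ with $\Im s>0$. Since $W(\bar s)=\overline{W(s)}$, the function $W$ is injective on all of $\overline S$.

Formula (1.2) and the bounds just proved in (1.4) give $W=\frac23z+O(\ln|z|)$ at infinity. So $W(\overline S)$ is closed. The set $W(S)\setminus H$ is then nonempty, open and closed in the connected set $\mathbb C\setminus H$, and must equal it. **This proves part (b).**

Now let $s\in\overline S$ be a pole with $\Re W(s)>\ln(\frac45|\kappa|)$. Then $1/|\kappa|>\frac45|\Lambda|$, so the eigenvalue $\pm1/\kappa$ can only be $\Lambda$. This is (1.3). Conversely, every solution of (1.3) is a pole, by part (a).

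At most one of the numbers $\ln\kappa+i\pi m$ lies in $H$, and none does if $|\kappa|>\kappa_*$. **Part (c) now follows from (b).** ∎

### Proof of Corollary 1.3

It remains to prove the bound involving $d(z)$. Write $G(f)=\exp\int\ln f\,d\mu$ for the geometric mean. By (1.2),

$$R^2e^{-\frac43\Re z}=16\pi\,G(|z+t|).$$

Clearly $G(|z+t|)\ge|\Im z|$.

If $\Re z\ge0$, all three terms of $|z+t|^2=|z|^2+2t\Re z+t^2$ are nonnegative. The geometric mean is superadditive, so $G(|z+t|)\ge|z+t_0|$, where $t_0=G(t)$. Since $A_0$ is self-adjoint,

$$16\pi t_0=\rho(0)^{-2}\ge1/T(0)=6\sqrt3\,\pi.$$

Thus $t_0\ge3\sqrt3/8$, as required. ∎

### Proof of Proposition 1.4

The first inequality is (2.2) with $c=p$. The asymptotic formula follows from (2.1) and (2.4).

For the last inequality, consider $v=\ln\rho+\frac23\Re z$ in the sector $2\pi/3<\arg s<\pi$. By Vesentini's theorem [16], the logarithm of the spectral radius of a holomorphic operator function is subharmonic, so $v$ is subharmonic. By Thm. 1.1, $v\le0$. By (1.4), $v\le-\ln4$ on the ray $\arg s=2\pi/3$.

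The function $v+3(1-\arg s/\pi)\ln4$ is therefore subharmonic, bounded above, and nonpositive on both sides of the sector. By the Phragmén–Lindelöf principle it is nonpositive inside. The lower half-plane follows by symmetry. ∎

## 3 Comments and conclusion

For $|\kappa|>\kappa_*$, Thm. 1.2 describes an entire connected component of $\{s\in\mathbb C:R(s)>|\kappa|\}$. The closure of $\Omega_\kappa$ lies in $S$, and $W$ maps $\Omega_\kappa$ conformally onto a half-plane. The poles of $u(\cdot\,;\kappa)$ on its boundary correspond to equally spaced points on the edge of that half-plane. At $s=0$ and $c^3=3$ we have $\beta/T<0.07$, so (2.3) and $\rho(0)^2\le T(0)$ give

$$5.71<\kappa_*<5.74.$$

For every $\kappa\neq0$, the representation (1.2) also locates these poles with an explicit error. We have $|\ln(z+t)-\ln z|\le t/\operatorname{dist}(z,\mathbb R_-)$. Hence a solution $s_m\in S$ of (1.3), with $z_m=s_m^{3/2}$, satisfies

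$$\Big|\frac23z_m+\frac12\ln(16\pi z_m)-\ln\kappa-i\pi m\Big|\le\frac{35}{48\operatorname{dist}(z_m,\mathbb R_-)}.$$

An asymptotic law of this form is what the theory of [4] leads one to expect. Here it holds for each $m$, with no assumption that $|m|$ is large. For the Hastings–McLeod solution, the right-hand sector of [2, 7] is thus enlarged to the region $\Re W>0$, whose boundary carries exactly one pole with $W=i\pi m$ for each $m\ne0$.

The substitution $x=r^2/4$ turns $L$ into a radial quartic oscillator. A relation between the poles of Painlevé II and anharmonic oscillators goes back to Its and Novokshenov [8]. The Stieltjes property of the oscillator's energies is also classical [9]. The property used here concerns a different quantity, the logarithmic derivative of an eigenvalue of $A_s$, and comes from Lemma 2.3.

The exact value of $R$ for $2\pi/3<|\arg s|\le\pi$ is left open. There the ray $\arg x=-\frac12\arg s$ leaves the sector in which $\psi$ decays, so Lemma 2.3 no longer applies. Moreover, every $\lambda_j^2$ tends to $1$ as $s\to-\infty$ [14], so no uniform gap between the first two eigenvalues can hold up to the negative axis.
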